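\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mR}{\mathbb R}
\newcommand{\mN}{\mathbb N}
\newcommand{\mD}{\mathbb D}
\newcommand{\om}{\omega}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}

\title{Detecting half-flats with a single Busemann function.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\gamma$ be a $k$-flat in a complete locally compact CAT(0)-space $M$, and
let $\gamma_\om$ be its limit in an asymptotic cone. Francaviglia and Lafont
proved that if $\gamma_\om$ admits a flattening sequence of disks, then $\gamma$
bounds a half-flat. We give a short proof, which uses only $2k$ points from each
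disk and shows that a Busemann function is constant on $\gamma$. Neither the
continuity of the disks nor the homotopy condition on their boundaries is needed.
We also recover their two other criteria, in which $\gamma_\om$ bounds (1) a
half-flat, or (2) a bi-Lipschitz half-flat, with $\gamma$ periodic.
\end{abstract}

\maketitle

\section{Introduction.}

Throughout this paper, $M$ is a complete locally compact CAT(0)-space, and
$\gamma\subset M$ is a {\it $k$-flat}, that is, a subset isometric to $\mR^k$ with
$k\geq 1$. We say that $\gamma$ {\it bounds a half-flat} if the inclusion of
$\gamma=\gamma\times\{0\}$ extends to an isometric embedding of
$\gamma\times[0,\infty)$. Let $X$ be an asymptotic cone of $M$, formed with a fixed
basepoint $*$. The flat $\gamma$ has a limit $\gamma_\om\subset X$, which is a
$k$-flat through $*$, and we write $\pi$ for the nearest point projection onto
either flat. Our goal is to give a simple proof of the criteria of
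Francaviglia and Lafont \cite{FL} for recognizing, inside $X$, that $\gamma$
bounds a half-flat.

Their main theorem assumes the existence of a {\it flattening sequence}, a
sequence of singular $k$-disks in $X$ subject to four conditions (recalled in
Section 3). We will assume less. Call a sequence of subsets $A_n\subset X$,
$n\geq 1$, a {\it narrow sequence} for $\gamma_\om$ if, for every $n$,
\begin{itemize}
\item[(N1)] $\pi(A_n)$ contains a neighborhood of $*$ in $\gamma_\om$, and
\item[(N2)] $\diam(A_n)<\frac1n\, d(A_n,\gamma_\om)$.
\end{itemize}
The following contains \cite[Theorem A]{FL}.

\begin{ThmA}[Narrow sequence $\Rightarrow$ half-flat]
If $\gamma_\om$ has a narrow sequence, and in particular if it has a flattening
sequence, then $\gamma$ bounds a half-flat in $M$.
\end{ThmA}

The idea is that if points of $M$ converge to an ideal point $\xi$, while their
projections to $\gamma$ go to infinity in a direction $v$, then the Busemann
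function of $\xi$ is non-increasing on $\gamma$ in the direction $v$. Condition
(N1) supplies such points for each of the directions $\pm e_1,\dots,\pm e_k$, and
(N2) lets us use the same $\xi$ for all of them. The Busemann function is then
constant on $\gamma$, and the rays from $\gamma$ to $\xi$ sweep out a half-flat.

As in \cite{FL}, two further criteria follow.

\begin{ThmB}[Half-flat in the cone $\Rightarrow$ half-flat]
If $\gamma_\om$ bounds a half-flat in $X$, then $\gamma$ bounds a half-flat in $M$.
\end{ThmB}

Call $\gamma$ {\it periodic} if some group of isometries of $M$ preserves $\gamma$
and acts cocompactly on it. In Section 4 we prove the next statement, which is
\cite[Theorem C]{FL} when $\Phi$ is bi-Lipschitz.

\begin{ThmC}[Topological half-flat in the cone $+$ periodicity $\Rightarrow$ half-flat]
Suppose that $\gamma$ is periodic, and that a continuous injection
$\Phi:\mR^k\times[0,\infty)\to X$ maps $\mR^k\times\{0\}$ homeomorphically onto
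$\gamma_\om$. Then $\gamma$ bounds a half-flat in $M$.
\end{ThmC}

Let us compare with earlier work. The proof of Theorem A in \cite{FL} finds
distant points of $M$ that project {\it exactly} onto prescribed points of
$\gamma$. Since the cone does not see bounded distances, this requires lifting
the disks to $M$ and transferring a homotopy class through the ultralimit. One
obtains parallel rays over finite subsets of $\gamma$, then over compact subsets
by a product splitting, and then over $\gamma$ by a further limit. We instead
prescribe only the {\it directions} of the projections, which the cone does see.
This removes the lifting, the homotopy argument, the splitting and the exhaustion.
We keep from \cite{FL} the selection of one good index for each set, the use of
convexity to compare segments with relatively close endpoints, and, for Theorem C,
the plan of translating a small piece of the half-flat to the basepoint.

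According to \cite{FL}, a version of Theorem C for geodesics is due to Kapovich
and Leeb. Huang, Kleiner and Stadler \cite[Section 11]{HKS} later gave a homological
criterion, proved by iterated blow-ups, for a flat to bound a half-flat in an
ultralimit of $M$ with {\it moving} basepoints. For periodic flats this is another
route to Theorem C, so we claim no novelty for dropping the bi-Lipschitz
hypothesis. The relation between asymptotic cones and limits in the visual
boundary is studied by Kent and Ricks \cite{KR}. The last step of our argument,
from a constant Busemann function to a half-flat, is known (see Caprace and Monod
\cite[Lemma 2.2]{CM}); we include a proof.

\section{Background on CAT(0)-spaces and their cones.}

We will use the following textbook facts; see \cite[Chapters II.1, II.2, II.8]{BH}.
The first three hold in any CAT(0)-space. The fourth uses that $M$, being complete
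and locally compact, is proper.
\begin{itemize}
\item[(F1)] The distance between two constant speed geodesics is a convex function
of the parameter. In particular, balls are convex.
\item[(F2)] If $C$ is non-empty, complete and convex, every point $x$ has a unique
nearest point $\pi_C(x)\in C$. The map $\pi_C$ is $1$-Lipschitz, and
$$d(x,y)^2\geq d(x,\pi_C(x))^2+d(\pi_C(x),y)^2\qquad\text{for all }y\in C.$$
\item[(F3)] In any quadrilateral, the sum of the squares of the two diagonals is at
most the sum of the squares of the four sides. (Apply the CAT(0) inequality at the
midpoint of one diagonal to the two triangles sharing it.)
\item[(F4)] Every sequence $z_n\in M$ with $d(*,z_n)\to\infty$ has a subsequence
converging to a point $\xi$ of the visual boundary, meaning that the unit speed
segments $[*,z_n]$ converge pointwise to the ray from $*$ to $\xi$. If $z_n\to\xi$,
then the Busemann function $b$ of $\xi$, normalized by $b(*)=0$, is given by
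$$b(p)=\lim_{n\to\infty}\big(d(z_n,p)-d(z_n,*)\big).$$
It is convex and $1$-Lipschitz. The unit speed rays $c_p$ from points $p\in M$ to
$\xi$ satisfy $b(c_p(t))=b(p)-t$ and $d(c_p(t),c_q(t))\leq d(p,q)$.
\end{itemize}

Next, fix a non-principal ultrafilter $\om$ on $\mN$ and scales $\lambda_j>0$ with
$\lim_\om\lambda_j=\infty$.

\begin{Def}
The {\it asymptotic cone} $X$ consists of the sequences $\{x_j\}$ in $M$ with
$\lim_\om d(*,x_j)/\lambda_j<\infty$, with distance
$d(\{x_j\},\{y_j\})=\lim_\om d(x_j,y_j)/\lambda_j$, sequences at distance zero being
identified. The constant sequences define the basepoint, again denoted $*$, and the
sequences lying in $\gamma$ define $\gamma_\om$.
\end{Def}

The space $X$ is CAT(0) \cite[II.3.10]{BH}, and does not depend on the choice of
$*\in M$. We may therefore take $*\in\gamma$, and identify $(\gamma,*)$ with
$(\mR^k,0)$. The map $\{q_j\}\mapsto\lim_\om q_j/\lambda_j$ then identifies
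$(\gamma_\om,*)$ isometrically with $(\mR^k,0)$ as well.

\begin{Lem}[Projections pass to the cone]\label{proj}
If $x=\{x_j\}\in X$, then $\pi(x)=\lim_\om \pi(x_j)/\lambda_j$.
\end{Lem}

\begin{proof}
Since $|\pi(x_j)|\leq d(*,x_j)$, the sequence $\{\pi(x_j)\}$ defines a point of
$\gamma_\om$. This is the nearest point to $x$, because
$d(x_j,\pi(x_j))\leq d(x_j,q_j)$ for any $q_j\in\gamma$.
\end{proof}

\section{Narrow sequences and half-flats.}

In this section we prove Theorems A and B. We begin with the hypothesis used in
\cite{FL}.

\begin{Def}
A {\it flattening sequence} for $\gamma_\om$ consists of continuous maps
$f_r:\mD^k\to X$, $r\in\mN$, such that, for some $D>0$ and all $r$:
\begin{enumerate}
\item $\diam f_r(\mD^k)<1$;
\item $\pi(f_r(\mD^k))$ contains a neighborhood of $*$ in $\gamma_\om$;
\item $\pi\circ f_r|_{\partial\mD^k}$ avoids $*$ and is not null-homotopic in
$\gamma_\om\setminus\{*\}$;
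\item $d(f_r(\mD^k),\gamma_\om)\geq Dr$.
\end{enumerate}
\end{Def}

By (1), (2) and (4), setting $A_n=f_r(\mD^k)$ for any $r\geq n/D$ gives a narrow
sequence. So to prove Theorem A, we assume only that a narrow sequence $(A_n)$ is
given. Let $V=\{\pm e_1,\dots,\pm e_k\}$, where $e_1,\dots,e_k$ is the standard
basis of $\mR^k$. All that we need from the cone is the following.

\vskip 10pt

\noindent{\bf Assertion:} There are an ideal point $\xi$ of $M$ and, for each
$v\in V$, a sequence $z_n^v\in M$, such that as $n\to\infty$,
$$z_n^v\to\xi,\qquad |\pi(z_n^v)|\to\infty,\qquad
\frac{\pi(z_n^v)}{|\pi(z_n^v)|}\to v.$$

\vskip 10pt

We first deduce Theorem A, and then prove the Assertion. Let $b$ and $c_p$ be the
Busemann function and the rays associated with $\xi$, as in (F4).

\vskip 10pt

\noindent{\bf Claim 1:} The function $b$ vanishes on $\gamma$.

\begin{proof}[Proof of Claim 1]
Fix $p\in\gamma$, $v\in V$ and $t>0$, and write $z_n=z_n^v$. For large $n$, let
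$p_n$ be the point at distance $t$ from $p$ on the segment
$[p,\pi(z_n)]\subset\gamma$. By the Assertion, $p_n\to p+tv$. The closed ball of
radius $d(z_n,p)$ about $z_n$ contains $p$ and $\pi(z_n)$, so by convexity it
contains $p_n$. Hence
$$d(z_n,p+tv)\leq d(z_n,p)+d(p_n,p+tv).$$
Subtracting $d(z_n,*)$ and letting $n\to\infty$ gives $b(p+tv)\leq b(p)$. Since
$V=-V$, the function $b$ is constant on every line of $\gamma$ parallel to a
coordinate axis. It is therefore constant on $\gamma$, and $b(*)=0$.
\end{proof}

\noindent{\bf Claim 2:} The map $(p,t)\mapsto c_p(t)$ is an isometric embedding of
$\gamma\times[0,\infty)$ into $M$.

\begin{proof}[Proof of Claim 2]
Let $p,q\in\gamma$ and $\ell=d(p,q)$. The $1$-Lipschitz function $b$ equals $0$ on
$\gamma$ and $-t$ at $c_p(t)$, so $\pi(c_p(t))=p$. Likewise $\pi(c_q(t))=q$. Thus
$d(c_p(t),c_q(t))\geq\ell$ for all $t$, and equality holds by (F4).

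Now let $0\leq s\leq t$. Again because $b$ is $1$-Lipschitz, $c_p(t)$ is the nearest
point to $c_p(s)$ in the closed convex set $\{b\leq -t\}$. This set contains
$c_q(t)$, so (F2) gives
$$d(c_p(s),c_q(t))^2\geq (t-s)^2+\ell^2.$$
The same holds with $p$ and $q$ exchanged. The two left hand sides are the squared
diagonals of a quadrilateral with sides $t-s,\ \ell,\ t-s,\ \ell$. By (F3), both
inequalities are equalities.
\end{proof}

Claim 2 provides the required half-flat, and only the Assertion remains.

\begin{proof}[Proof of the Assertion]
Fix $n$. By (N1), there are $\epsilon>0$ and points $x^v=\{x_j^v\}\in A_n$ with
$\pi(x^v)=\epsilon v$, one for each $v\in V$. Lemma \ref{proj} and (N2) give, for
all $v,w\in V$,
$$\lim_\om\frac{\pi(x_j^v)}{\lambda_j}=\epsilon v,\qquad
\lim_\om\frac{d(x_j^v,x_j^w)}{d(*,x_j^w)}=\frac{d(x^v,x^w)}{d(*,x^w)}<\frac1n.$$
As $V$ is finite and $\lim_\om\lambda_j=\infty$, we can pick one index $j$ such
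that the points $z_n^v:=x_j^v$ satisfy, for all $v,w\in V$,
$$|\pi(z_n^v)|>n,\qquad
\left|\frac{\pi(z_n^v)}{|\pi(z_n^v)|}-v\right|<\frac1n,\qquad
\frac{d(z_n^v,z_n^w)}{d(*,z_n^w)}<\frac1n.$$
The first two inequalities give the required behavior of the projections.

To find $\xi$, fix $w\in V$ and put $L_n=d(*,z_n^w)\geq|\pi(z_n^w)|>n$. After
passing to a subsequence, $z_n^w$ converges to an ideal point $\xi$. Let $v\in V$
and $t>0$. By (F1) and the third inequality, for $n>t$ the points a fraction
$t/L_n$ of the way along $[*,z_n^w]$ and $[*,z_n^v]$ are within $t/n$ of each
other. The first is at distance $t$ from $*$, so the distance of the second from
$*$ tends to $t$. The two sequences of segments therefore converge to the same
ray, that is, $z_n^v\to\xi$.
\end{proof}

This completes the proof of Theorem A. For Theorem B, identify the given half-flat
in $X$ with $\gamma_\om\times[0,\infty)$, and let $B\subset\gamma_\om$ be the closed
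unit ball about $*$. The set $A_n=B\times\{3n\}$ has diameter $2$, lies at distance
$3n$ from $\gamma_\om$, and projects onto $B$. These sets form a narrow sequence,
so Theorem A applies. \qed

\vskip 5pt

A half-flat bounded by $\gamma$ has as its limit a half-flat bounded by
$\gamma_\om$. So the existence of a narrow sequence is also {\it necessary} for
$\gamma$ to bound a half-flat.

\section{From topological half-flats in the cone to half-flats.}

In this section we prove Theorem C, by constructing a narrow sequence. Where
\cite{FL} differentiates a Lipschitz map, we use a finite covering.

After reparametrizing the first factor, we may assume that $\Phi$ is defined on
$\gamma_\om\times[0,\infty)$ and that $\Phi(u,0)=u$. With $B$ as above, uniform
continuity on $B\times[0,1]$ gives $t>0$ such that $d(\Phi(u,t),u)\leq 1/2$ for all
$u\in B$. The compact set $K=\Phi(B\times\{t\})$ misses $\gamma_\om$, as $\Phi$ is
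injective. Hence $\rho=d(K,\gamma_\om)>0$.

The map $h(u)=\pi(\Phi(u,t))$ satisfies $|h(u)-u|\leq 1/2$ on $B$. For
$|y|\leq 1/2$, the continuous map $u\mapsto y+u-h(u)$ therefore sends $B$ into
itself. By Brouwer's theorem it has a fixed point $u$, and then $h(u)=y$. Thus
$\pi(K)$ has non-empty interior in $\gamma_\om$.

Given $n$, write $K$ as a finite union of compact sets of diameter less than
$\rho/n$. A finite union of closed sets with empty interior has empty interior. So
for one of these pieces, say $K'$, the projection $\pi(K')$ has an interior point
$q=\{q_j\}$, with $q_j\in\gamma$.

It remains to move $q$ to $*$. By periodicity, there are $R>0$ and isometries $g_j$
of $M$ preserving $\gamma$, with $d(g_j(q_j),*)\leq R$. Since
$d(g_j^{\pm1}(*),*)\leq d(*,q_j)+R$, the formula $g(\{x_j\})=\{g_j(x_j)\}$ defines a
bijective isometry of $X$. It sends $q$ to $*$ and maps $\gamma_\om$ onto itself, so
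it commutes with $\pi$. The set $A_n=g(K')$ satisfies (N1) and (N2), and Theorem A
finishes the proof. \qed

\section{An application.}

The applications in \cite[Section 5]{FL} use the three criteria only through their
statements, so we do not repeat them. We record the form that the underlying
invariance principle takes here.

\begin{Cor}[Transferring half-flats]
For $i=1,2$, let $\gamma_i$ be a $k$-flat in a complete locally compact
CAT(0)-space $M_i$, with asymptotic cone $X_i$. Suppose that a continuous injection
$X_1\to X_2$ maps $(\gamma_1)_\om$ homeomorphically onto $(\gamma_2)_\om$. If
$\gamma_1$ bounds a half-flat and $\gamma_2$ is periodic, then $\gamma_2$ bounds a
half-flat.
\end{Cor}

\begin{proof}
Restrict the injection to the limit of the half-flat bounded by $\gamma_1$, and
apply Theorem C.
\end{proof}

For instance, such an injection is induced by any quasi-isometric embedding
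$M_1\to M_2$ under which the image of $\gamma_1$ is at finite Hausdorff distance
from $\gamma_2$.

\begin{thebibliography}{HKS}

\bibitem[BH]{BH} M. R. Bridson and A. Haefliger,
{\it Metric spaces of non-positive curvature},
Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem[CM]{CM} P.-E. Caprace and N. Monod,
{\it An indiscrete Bieberbach theorem: from amenable CAT(0) groups to Tits
buildings}, arXiv:1502.04583.

\bibitem[FL]{FL} S. Francaviglia and J.-F. Lafont,
{\it Large scale detection of half-flats in CAT(0)-spaces}, arXiv:0912.1172.

\bibitem[HKS]{HKS} J. Huang, B. Kleiner and S. Stadler,
{\it Morse quasiflats I}, arXiv:1911.04656.

\bibitem[KR]{KR} C. Kent and R. Ricks,
{\it Asymptotic cones and boundaries of CAT(0) groups}, arXiv:1805.06993.

\end{thebibliography}

\end{document}
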